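\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\SS{{\mathfrak S}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ct}{ct}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Young diagrams and Chern numbers]
{Young diagrams and Chern numbers of\\ manifolds with nef cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional projective manifold of general type whose
cotangent bundle is nef. A conjecture of Li and Zheng, formulated for
K\"ahler metrics of nonpositive bisectional curvature, predicts that all
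Chern numbers of $\Omega^1_X$ are strictly positive. We prove this for every
monomial in the classes $c_1,\dots,c_k$ as soon as $k\le \sqrt n/e$, and for
every monomial in $c_1,c_2$ in all dimensions. We also obtain inequalities of
Miyaoka--Yau type for the higher Chern classes, with asymptotically optimal
constants. The results hold for logarithmic pairs as well. The proofs study a
positive trace on the symmetric group which is attached to any nef vector
bundle. The case of the top Chern class remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 2$, and let $D$ be
a reduced divisor with simple normal crossings, possibly empty. In this
introduction we assume that
\be\label{hyp}
E:=\Omega^1_X(\log D)\ \text{ is nef,}\qquad L:=K_X+D\ \text{ is big.}
\ee
For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_s)$ of $n$ we put
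$$
c_\lambda(E):=\int_X c_{\lambda_1}(E)\cdots c_{\lambda_s}(E),\qquad
\lambda!:=\lambda_1!\cdots\lambda_s!\,.
$$
When $D=0$, the numbers $c_\lambda(E)$ are the Chern numbers of $X$ multiplied
by $(-1)^n$.
\medskip

\noindent By the work of Fulton--Lazarsfeld \cite{FL} and
Demailly--Peternell--Schneider \cite{DPS} we have $0\le c_\lambda(E)\le L^n$.
Our subject is the strictness of the first inequality. Li and Zheng \cite{LZ}
proposed the following complex analogue of the Hopf conjecture: a compact
K\"ahler manifold with nonpositive bisectional curvature, whose Ricci
curvature is negative at some point, has $(-1)^n\chi(X)>0$. They also showed
that $c_n$ is the smallest Chern number of a nef bundle. The conjecture
therefore says that \emph{all} the numbers $c_\lambda(\Omega^1_X)$ are
positive, and in this form it makes sense under the weaker hypothesis
\eqref{hyp}.

For $D=0$ and $\Omega^1_X$ globally generated the answer is affirmative. Indeed, a
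general one-form then has finitely many zeros, and it has at least one by the
theorems of Zhang \cite{Zh} and Popa--Schnell \cite{PS}. A nef cotangent
bundle, however, need not have any section. The general tool which remains
is the Miyaoka--Yau inequality
\be\label{MY}
c_2(E)\cdot L^{n-2}\ \ge\ \frac{n}{2(n+1)}\,L^n .
\ee
It settles the case $n=2$, as observed in \cite{LZ}. In arbitrary dimension,
$c_1^n$ and $c_1^{n-2}c_2$ are the only Chern numbers whose positivity under
\eqref{hyp} we have been able to find in the literature. For recent work on
higher Chern numbers under other hypotheses we refer to \cite{LR} and
\cite{Mu}.
\medskip

\noindent We do not prove the whole conjecture: the Euler characteristic is
beyond the reach of our method, for a reason explained in section 7. We
establish the part which concerns the Chern classes of degree up to
about $\sqrt n$. The results are of two kinds.
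\medskip

\noindent (A) \emph{Positivity of Chern numbers.} Here is the main statement;
$e$ denotes the base of the natural logarithm.

\begin{thm}\label{main}
Assume \eqref{hyp}. Let $\lambda$ be a partition of $n$ whose largest part
$k$ satisfies $k\le \sqrt n/e$. Then $c_\lambda(E)>0$. More precisely,
\be\label{mainineq}
c_\lambda(E)\ \ge\ \frac12\, n^{-9k\sqrt n}\ \frac{L^n}{\lambda!}\,.
\ee
\end{thm}

\noindent A product of curves of genus at least two has
$c_\lambda(E)=L^n/\lambda!$. For $k=o(\sqrt n/\log n)$ the constant in
\eqref{mainineq} is thus optimal up to a factor $e^{o(n)}$. For the first two
Chern classes no restriction on the dimension is needed.

\begin{thm}\label{two}
Assume \eqref{hyp}. Then $\int_X c_2(E)^p\,c_1(E)^{n-2p}>0$ for all
$0\le p\le n/2$.
\end{thm}
\medskip

\noindent (B) \emph{Higher inequalities of Miyaoka--Yau type.} For a single
Chern class we obtain a larger range and a much more precise constant.

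\begin{thm}\label{classes}
Assume \eqref{hyp}, and let $k\ge2$ be such that $k(k-1)\le n$. Then
\be\label{classineq}
c_k(E)\cdot L^{n-k}\ >\ \frac{L^n}{k!}\,
\prod_{j=1}^{k-1}\Big(1-\frac{j^2}{n-j}\Big)\ \ge\ 0 .
\ee
\end{thm}

\noindent For fixed $k$ the product tends to $1$ as $n\to\infty$, so products
of curves show that \eqref{classineq} is asymptotically sharp. Theorem
\ref{classes} follows from \eqref{MY} and the next inequality, which is valid
for all nef bundles. Newton's inequalities bound a middle term from below by
its two neighbours; this one bounds it from above.

\begin{thm}\label{newton}
Let $F$ be a nef vector bundle on a projective manifold of dimension $n$, and
put $P_k:=\int c_k(F)\,c_1(F)^{n-k}$. Then for $2\le k\le n-1$ we have
\be\label{newtonineq}
k^2(n-k+1)\,P_k^2\ \le\
P_{k-1}\Big((k^2+n-k)\,P_k+(k^2-1)(n-k)\,P_{k+1}\Big).
\ee
Equality holds for the universal quotient bundle of any Grassmannian.
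\end{thm}
\medskip

\noindent In the original setting of \cite{LZ} we get the following.

\begin{cor}\label{curv}
Let $X$ be a compact connected K\"ahler manifold of dimension $n\geq 2$ with nonpositive
holomorphic bisectional curvature, whose Ricci curvature is negative at one
point. Then $(-1)^nc_\lambda(X)>0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda_1\le\max(2,\sqrt n/e)$;
\item[(ii)] $\lambda=(k,1,\dots,1)$ with $k(k-1)\le n$.
\end{enumerate}
\end{cor}

\noindent Indeed, $\Omega^1_X$ is then Griffiths semipositive, hence nef, and
$K_X$ is semipositive with $K_X^n>0$. So $K_X$ is big by the holomorphic Morse
inequalities, and $X$ is projective, being K\"ahler and Moishezon.
\medskip

\noindent A few words about the method. By the Fulton--Lazarsfeld theorem, the
Schur numbers of a nef bundle define a positive measure on the set of Young
diagrams with $n$ boxes, or equivalently a positive trace on the group algebra of
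$\SS_n$. The passage between measures and traces is the one used by Vershik and
Kerov \cite{VK}. Chern numbers are the values of this trace on products of
antisymmetrizers. They are positive provided that the measure charges a
diagram with short rows, and we deduce the existence of such diagrams from the
semistability of $E$.

Three of the steps have classical models. The proof of
Theorem \ref{newton} transposes to the group algebra the Cauchy--Schwarz
argument of Moon and Moser \cite{MM} for counting cliques in a graph. The
estimate in section 5 is an asymptotic form of the Le Potier--Simpson bound
for the number of sections, as refined by Langer \cite{Lan}; we include a
direct proof. Finally, the threshold $e\sqrt n$ arises from the same first
moment computation as in Hammersley's bound for increasing subsequences
\cite{Ham}.

\tableofcontents

\section{Preliminaries}

\subsection{The symmetric group}
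We identify a partition $\nu$ of $n$ with its Young diagram, whose rows have
lengths $\nu_1\ge\nu_2\ge\cdots$, and we write $\nu'$ for the transposed
diagram. The \emph{content} of the box in row $i$ and column $j$ is $j-i$, and
$\ct(\nu)$ is the sum of the contents of all boxes. We write
$\lambda\trianglelefteq\mu$ if
$\lambda_1+\dots+\lambda_i\le\mu_1+\dots+\mu_i$ for all $i$.

Let $V_\nu$ be the irreducible unitary representation of $\SS_n$ associated
with $\nu$. We denote its character by $\chi^\nu$ and its dimension by
$f^\nu$; note that $(f^\nu)^2\le n!$. For $I\subset\{1,\dots,n\}$ let $\SS_I$ be
the group of permutations of $I$, and put
$$
S_I:=\frac1{|I|!}\sum_{g\in\SS_I}g,\qquad
A_I:=\frac1{|I|!}\sum_{g\in\SS_I}\sgn(g)\,g .
$$
These elements are idempotents of $\C[\SS_n]$, self-adjoint for the
antilinear involution $g^*=g^{-1}$. Decomposing into cosets we get, for
$b\notin I$,
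\be\label{coset}
(|I|+1)\,A_{I\cup\{b\}}=A_I\Big(1-\sum_{a\in I}(a\,b)\Big).
\ee
Given a partition $\lambda$ of $n$, we split $\{1,\dots,n\}$ into disjoint sets
$I_1,\dots,I_s$ with $|I_i|=\lambda_i$ and we put
$A_\lambda:=A_{I_1}\cdots A_{I_s}$. Let $e_k$, $h_k$ and $s_\nu$ be the
elementary, complete and Schur symmetric functions. We will use the following
standard facts, cf. \cite[Chapter I, \S\S5--7]{Mac} and \cite{OV}.
\smallskip

\noindent $(\mathrm{Y}_1)$ \emph{Young's rule.} We have
$$
e_{\lambda_1}\cdots e_{\lambda_s}=\sum_\nu\chi^\nu(A_\lambda)\,s_\nu,\qquad
h_j\,e_1^{n-j}=\sum_\nu\chi^\nu(S_I)\,s_\nu\quad\text{for } |I|=j.
$$
The integer $\chi^\nu(A_\lambda)\geq 0$ is non-zero if and only if
$\lambda\trianglelefteq\nu'$. If $|I|\le\nu_1$, then $V_\nu$ contains a non-zero
$\SS_I$-invariant vector.
\smallskip

\noindent $(\mathrm{Y}_2)$ \emph{Branching.} The restriction of $V_\nu$ to
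$\SS_m\subset\SS_n$ is a sum of representations $V_\rho$ with $\rho\subset\nu$.
As a representation of the permutation group of the complement of $I$, the
space $A_IV_\nu$ is the sum, without multiplicities, of those $V_\rho$ for which
$\nu\setminus\rho$ consists of $|I|$ boxes in distinct rows.
\smallskip

\noindent $(\mathrm{Y}_3)$ \emph{Jucys--Murphy elements.} For fixed $a$, each
eigenvalue of $\sum_{b\ne a}(a\,b)$ on $V_\nu$ is the content of a box of $\nu$,
so it is at most $\nu_1-1$. The sum of all transpositions acts on $V_\nu$ as
the scalar $\ct(\nu)$.

\subsection{Geometric input}
Let $F$ be a vector bundle of rank $r$ on $X$. We evaluate symmetric functions
on its Chern roots. Thus $e_k(F)=c_k(F)$, and $h_k(F)=\pi_*(\xi^{r-1+k})$, where
$\pi:\PP(F)\to X$ is the bundle of one-dimensional quotients and
$\xi=c_1(\O(1))$.

\begin{thm}[{\cite{FL}, \cite[\S8.2]{Laz}}]\label{thmFL}
If $F$ is nef, then $\int_Xs_\nu(F)\ge0$ for every partition $\nu$ of $n$.
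\end{thm}

Given a nef class $H$, we denote by $\mu^{\max}_H(F)$ the supremum of the slopes
$c_1(G)\cdot H^{n-1}/\operatorname{rk}G$ of the non-zero subsheaves
$G\subset F$. The bundle $F$ is $H$-semistable if this number equals its own
slope. The next result is the log smooth case of the main theorems of
Guenancia and Taji. For $D=0$ and $K_X$ ample it is a classical consequence of
the existence of a K\"ahler--Einstein metric, cf. \cite{Yau}.

\begin{thm}[\cite{GT}]\label{thmGT}
Let $D$ be a reduced simple normal crossing divisor on $X$ such that $L=K_X+D$ is
nef and big. Then $E=\Omega^1_X(\log D)$ is $L$-semistable, and it satisfies
\eqref{MY}.
\end{thm}

\section{The trace of a nef vector bundle}

Let $F$ be a nef vector bundle on $X$. We define
$$
a_\nu:=\int_Xs_\nu(F),\qquad
\tau:=\sum_\nu a_\nu\chi^\nu:\ \C[\SS_n]\to\C .
$$

\begin{lma}\label{trace}
We have $\tau(xy)=\tau(yx)$ and $\tau(x^*x)\ge0$ for all $x,y\in\C[\SS_n]$.
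Moreover, for $|I|=j$,
$$
\tau(A_\lambda)=c_\lambda(F),\qquad
\tau(A_I)=\int_Xc_j(F)\,c_1(F)^{n-j},\qquad
\tau(S_I)=\int_Xh_j(F)\,c_1(F)^{n-j}.
$$
In particular $\tau(1)=\sum a_\nu f^\nu=\int_Xc_1(F)^n$.
\end{lma}

\begin{proof}
Each character has the first two properties, and $a_\nu\ge0$ by Theorem
\ref{thmFL}. The formulas are obtained by evaluating the identities in
$(\mathrm{Y}_1)$ on the Chern roots of $F$; the second is the case
$\lambda=(j,1,\dots,1)$ of the first.
\end{proof}

This is already enough to treat the monomials in $c_1$ and $c_2$.

\begin{proof}[Proof of Theorem \ref{two}]
We take $F=E$. Since $(1\,2)=1-2A_{\{1,2\}}$, the inequality \eqref{MY} reads
$\tau((1\,2))\le L^n/(n+1)$. We sum over all transpositions and use
$(\mathrm{Y}_3)$:
$$
\sum_\nu a_\nu f^\nu\ct(\nu)\ \le\ \frac{n(n-1)}{2(n+1)}\,L^n\ <\
\frac n2\sum_\nu a_\nu f^\nu .
$$
Hence there is a diagram $\nu$ with $a_\nu>0$ and $\ct(\nu)<n/2$.

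Write $\nu_1=u+1$ and $v=n-\nu_1$. If we list the $v$ boxes outside the first row,
one row after another, then the $t$-th box has content at least $-t$. Therefore
$$
\ct(\nu)\ \ge\ \frac{u(u+1)-v(v+1)}2=\frac{n(u-v)}2 .
$$
It follows that $u\le v$, which means $\nu_1\le(n+1)/2$.

Let $\lambda$ be the partition with $p$ parts equal to $2$ and $n-2p$ parts equal
to $1$. The partition $\nu'$ has $\nu_1$ parts, so for $1\le i\le p$ we have
$$
\nu'_1+\dots+\nu'_i\ \ge\ \min\Big(n,\frac{in}{\nu_1}\Big)\ \ge\
2i-\frac{2i}{n+1}\ >\ 2i-1 .
$$
For $i>p$ these partial sums increase by at least one at each step, until they
reach $n$. Thus $\lambda\trianglelefteq\nu'$, and
$c_\lambda(E)\ge a_\nu\chi^\nu(A_\lambda)>0$.
\end{proof}

\section{A reverse Newton inequality}

\subsection{Proof of Theorem \ref{newton}}
Let $I=\{1,\dots,k-1\}$ and $m=n-k+1$. We put
$$
A:=A_I,\qquad B_b:=A_{I\cup\{b\}}\quad(k\le b\le n),\qquad
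B:=\sum_{b=k}^nB_b .
$$
Then $AB_b=B_bA=B_b$. By Lemma \ref{trace} we have $\tau(A)=P_{k-1}$ and
$\tau(B_b)=P_k$.

We compute $\tau(B_bB_c)$ for $b\neq c$. The element $B_b$ commutes with
$\SS_{I\cup\{b\}}$, so the number $t:=\tau\big(B_b\,(a\,c)\big)$ is the same for
all $a\in I\cup\{b\}$. Applying \eqref{coset} first to $I\cup\{b\}$ and then to
$I$, we find
$$
(k+1)P_{k+1}=P_k-kt,\qquad k\,\tau(B_bB_c)=P_k-(k-1)t .
$$
Eliminating $t$ gives
$$
\tau(B_bB_c)=\frac{P_k+(k^2-1)P_{k+1}}{k^2}.
$$
The Cauchy--Schwarz inequality $\tau(AB)^2\le\tau(A^2)\,\tau(B^2)$ now becomes
$$
m^2P_k^2\ \le\ P_{k-1}
\Big(mP_k+m(m-1)\,\frac{P_k+(k^2-1)P_{k+1}}{k^2}\Big),
$$
and this is \eqref{newtonineq} multiplied by $m/k^2$.
\smallskip

Suppose that $F$ is the universal quotient bundle of a Grassmannian. By Schubert
calculus, $a_\nu$ vanishes except for a single rectangular diagram $\nu$. By
\eqref{coset} we have $kB=A(m-T)$, where $T$ is the sum of the transpositions
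$(a\,b)$ with $a\in I$, $b\notin I$. Now $T$ is the sum of all transpositions,
minus those of $\SS_I$, minus those of the complement of $I$. There is at most one
way to remove $k-1$ boxes in distinct rows from a rectangle so as to leave a
diagram. By $(\mathrm{Y}_2)$ and $(\mathrm{Y}_3)$, each of the three sums therefore
acts on $AV_\nu$ as a scalar. Since $T$ commutes with $A$, the operator $B$ is a
multiple of $A$ on $V_\nu$, and we have equality. \qed

\subsection{Proof of Theorem \ref{classes}}
We take $F=E$, so that $P_1=L^n>0$. Whenever $P_{j-1}>0$ we put
$$
u_j:=j(n-j+1)\,\frac{P_j}{P_{j-1}} .
$$
We show by induction that for $2\le j\le k$ the number $u_j$ is defined and
\be\label{uj}
u_j>n-j(j-1).
\ee
The right hand side is non-negative, so \eqref{uj} implies $P_j>0$.

For $j=2$, the inequality \eqref{MY} gives $u_2\ge n(n-1)/(n+1)>n-2$. Assume that
\eqref{uj} holds for some $j<k$; then $j\le n-1$. We divide \eqref{newtonineq},
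written for the index $j$, by $P_{j-1}P_j$. The result is
$ju_j\le j(j-1)+n+(j-1)u_{j+1}$, or equivalently
$$
\frac{u_{j+1}-n}{j}\ \ge\ \frac{u_j-n}{j-1}-1 .
$$
By \eqref{uj} the right hand side is greater than $-(j+1)$, which completes the
induction. We have thus shown that
$$
\frac{P_{j+1}}{P_j}>\frac1{j+1}\Big(1-\frac{j^2}{n-j}\Big)\ge 0
\qquad(1\le j\le k-1),
$$
and the product of these inequalities is \eqref{classineq}. \qed

\section{Segre numbers of semistable bundles}

The inequality \eqref{MY} only controls the average content of a diagram. It
leaves open the possibility that the first row contains half of the boxes. To
rule this out we use semistability itself.

\begin{prop}\label{segre}
Let $F$ be a nef vector bundle of rank $r$ on $X$. Let $H$ be a nef and big
divisor, and put $\mu:=\mu_H^{\max}(F)/H^n$. Then for $1\le j\le n$ we have
\be\label{segreineq}
h_j(F)\cdot H^{n-j}\ \le\ \binom{r+j-1}{j}\,\mu^j\,H^n .
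\ee
\end{prop}

\begin{proof}
Note that $\mu\ge0$, because $F$ is nef. We first assume that $H$ is ample. We
apply Flenner's restriction theorem \cite[\S7.1]{HL} to the quotients of the
Harder--Narasimhan filtration of $F$. This yields an integer $d$ such that $dH$
is very ample and the following holds: for all $(n-1)$-tuples in a dense Zariski
open subset of $|dH|^{n-1}$, the intersection is a smooth connected curve $C$
with
\be\label{curve}
\mu^{\max}(F|_C)\le d^{n-1}\mu H^n .
\ee
In characteristic zero we have
$\mu^{\max}(\Sym^mF|_C)=m\,\mu^{\max}(F|_C)$.

We choose general divisors $D_1,\dots,D_n\in|dH|$ and set
$$
Y:=D_{j+1}\cap\dots\cap D_n,\qquad Z:=D_1\cap\dots\cap D_n ,
$$
with $Y=X$ if $j=n$. Then $Y$ is a connected manifold of dimension $j$, and $Z$
consists of $d^nH^n$ distinct points. Consider the curves cut out on $Y$ by $j-1$
members of the linear system spanned by $D_1,\dots,D_j$. They cover $Y$, and
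each of them contains $Z$. The general one is smooth, connected and satisfies
\eqref{curve}, since the tuple $(D_2,\dots,D_n)$ lies in the open set above.

Let $\sigma$ be a non-zero section of $\Sym^mF|_Y$ which vanishes to order at
least $q$ at every point of $Z$. Its restriction to a general curve $C$ of our
family is non-zero, and spans a line subbundle of degree at least $qd^nH^n$. By
\eqref{curve} we get $q\le m\mu/d$. A section is therefore determined by its jets
of order $\lfloor m\mu/d\rfloor$ along $Z$, so
$$
h^0(Y,\Sym^mF)\ \le\ d^nH^n\binom{\lfloor m\mu/d\rfloor+j}{j}\binom{m+r-1}{r-1}.
$$
On the other hand, $\O(1)$ is nef on $\PP(F|_Y)$. The asymptotic Riemann--Roch
theorem \cite[\S1.4]{Laz} gives
$$
h^0(Y,\Sym^mF)=d^{n-j}\big(h_j(F)\cdot H^{n-j}\big)\,
\frac{m^{r+j-1}}{(r+j-1)!}+O(m^{r+j-2}).
$$
We obtain \eqref{segreineq} by comparing the coefficients of $m^{r+j-1}$.
\smallskip

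In the general case we fix an ample divisor $M$ such that $F^*\otimes\O(M)$ is
globally generated. Then $F$ embeds in a direct sum of copies of $\O(M)$. For a
subsheaf $G\subset F$ of rank $g$, the class $gM-c_1(G)$ is thus effective or
zero, and
$$
\frac1g\,c_1(G)\cdot H^iM^{n-1-i}\le H^iM^{n-i}\qquad(0\le i\le n-1).
$$
It follows that $\mu^{\max}_{H+\varepsilon M}(F)\le\mu_H^{\max}(F)+O(\varepsilon)$.
The inequality \eqref{segreineq} is homogeneous in $H$, so it holds for
$H+\varepsilon M$ when $\varepsilon>0$ is rational. We conclude by letting
$\varepsilon\to0$.
\end{proof}

\begin{cor}\label{short}
Let $F$ be a nef vector bundle of rank $n$ on $X$. Assume that $L=\det F$ is big
and that $F$ is $L$-semistable. Then
$$
\sum_{\nu_1\le e\sqrt n}a_\nu f^\nu\ \ge\ \frac12\,L^n .
$$
\end{cor}

\begin{proof}
Let $j=\lfloor e\sqrt n\rfloor+1$. We may assume $j\le n$, since otherwise the
sum runs over all diagrams. The element $R:=\sum_{|I|=j}S_I$ is central, so it acts
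on $V_\nu$ as a scalar $\gamma_\nu$. As $R$ is a sum of orthogonal projections, we
have $\gamma_\nu\ge0$. If $\nu_1\ge j$, these projections are non-zero by
$(\mathrm{Y}_1)$, and then $\gamma_\nu\ge1$. By Lemma \ref{trace} and Proposition
\ref{segre}, applied with $H=L$ and $\mu=1/n$, we get
$$
\sum_{\nu_1\ge j}a_\nu f^\nu\ \le\ \tau(R)
=\binom nj\,h_j(F)\cdot L^{n-j}
\ \le\ \binom nj\binom{n+j-1}{j}\frac{L^n}{n^j}.
$$
Finally, Stirling's inequality $j!\ge\sqrt{2\pi j}\,(j/e)^j$ shows that
$$
\binom nj\binom{n+j-1}{j}\frac1{n^j}
=\frac{\prod_{i=0}^{j-1}(n^2-i^2)}{(j!)^2\,n^j}
\le\frac{n^j}{(j!)^2}
\le\frac1{2\pi j}\Big(\frac{e^2n}{j^2}\Big)^j<\frac12 .
$$
Since $\sum a_\nu f^\nu=L^n$, the corollary follows.
\end{proof}

\section{Diagrams with short rows}

It remains to bound $\chi^\nu(A_\lambda)$ from below when $\nu_1$ is small. In
this section $k$ and $\ell$ are positive integers.

\begin{lma}\label{step}
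Let $\rho$ be a partition of $m$ with $\rho_1\le\ell$.
\begin{enumerate}
\item[(a)] If $m\ge k\ell$ and $\kappa$ is a partition of $m$ with
$\kappa_1\le k$, then $\chi^\rho(A_\kappa)\ge m^{-m/2}f^\rho$.
\item[(b)] If $m\ge2k\ell$ and $|I|=t\le k$, then
$\displaystyle\chi^\rho(A_I)\ge\frac{1}{t!}\,e^{-2k\ell t/m}f^\rho$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) The partition $\rho'$ has at most $\ell$ parts. The sum of its first $i$ parts
is therefore at least $\min(m,im/\ell)\ge\min(m,ik)$, so
$\kappa\trianglelefteq\rho'$. By $(\mathrm{Y}_1)$ we have
$\chi^\rho(A_\kappa)\ge1$, whereas $f^\rho\le\sqrt{m!}\le m^{m/2}$.
\smallskip

(b) Let $d_i$ be the value of $\chi^\rho(A_J)$ for $|J|=i$, so that
$d_0=f^\rho$. We fix $J$ with $|J|=i<k$, and for $a\in J$ we put
$T_a:=\sum_{b\notin J}(a\,b)$. This is a Jucys--Murphy element of the permutation
group of the set formed by $a$ and the complement of $J$. By $(\mathrm{Y}_2)$ and
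$(\mathrm{Y}_3)$ we have $T_a\le\ell-1$ as a self-adjoint operator on $V_\rho$.
Summing \eqref{coset} over all $b\notin J$ we find
$$
(i+1)(m-i)\,d_{i+1}
=\chi^\rho\Big(A_J\big(m-i-\sum_{a\in J}T_a\big)A_J\Big)
\ \ge\ (m-i\ell)\,d_i .
$$
Hence $(i+1)\,d_{i+1}\ge(1-k\ell/m)\,d_i$. The statement follows, because
$1-x\ge e^{-2x}$ for $0\le x\le1/2$.
\end{proof}

\begin{prop}\label{kostka}
Assume $k\ell\le n$. Let $\lambda$ and $\nu$ be partitions of $n$ with
$\lambda_1\le k$ and $\nu_1\le\ell$. Then
$$
\chi^\nu(A_\lambda)\ \ge\ n^{-3k\ell}\,\frac{f^\nu}{\lambda!}\,.
$$
\end{prop}

\begin{proof}
Put $m_i:=n-\lambda_1-\dots-\lambda_i$ and $W_i:=A_{I_1}\cdots A_{I_i}V_\nu$. Thus
$m_0=n$, $W_0=V_\nu$ and $\dim W_s=\chi^\nu(A_\lambda)$. The space $W_i$ is a
representation of the permutation group of the $m_i$ letters outside
$I_1\cup\dots\cup I_i$. By $(\mathrm{Y}_2)$ it is a sum of representations $V_\rho$
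with $\rho_1\le\ell$.

Let $p\ge0$ be the first index for which $m_p<2k\ell$. Then $m_p\ge k\ell$: this is
our hypothesis if $p=0$, and otherwise $m_p\ge2k\ell-k$. For $1\le i\le p$ we apply
Lemma \ref{step} (b) to each irreducible summand of $W_{i-1}$, and we obtain
$$
\dim W_i\ \ge\ \frac{1}{\lambda_i!}\,
\exp\Big(-2k\ell\,\frac{\lambda_i}{m_{i-1}}\Big)\dim W_{i-1}.
$$
Since $\lambda_i/m_{i-1}\le\log(m_{i-1}/m_i)$, the product of these inequalities
gives
$$
\dim W_p\ \ge\ n^{-2k\ell}\,\frac{f^\nu}{\lambda!}\,.
$$
We now apply Lemma \ref{step} (a) to the summands of $W_p$, with
$\kappa=(\lambda_{p+1},\dots,\lambda_s)$. This yields
$\dim W_s\ge m_p^{-m_p/2}\dim W_p\ge n^{-k\ell}\dim W_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thmGT}, the bundle $F=E$ satisfies the hypotheses of Corollary
\ref{short}. Let $\ell=\lfloor e\sqrt n\rfloor$. Then $k\ell\le n$, because
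$k\le\sqrt n/e$. All terms of the sum
$c_\lambda(E)=\sum a_\nu\chi^\nu(A_\lambda)$ are non-negative, so Proposition
\ref{kostka} and Corollary \ref{short} give
$$
c_\lambda(E)\ \ge\ \frac{n^{-3k\ell}}{\lambda!}\sum_{\nu_1\le\ell}a_\nu f^\nu
\ \ge\ \frac12\,n^{-3k\ell}\,\frac{L^n}{\lambda!}\,.
$$
As $3\ell\le9\sqrt n$, this proves \eqref{mainineq}.
\end{proof}

\section{The range of the method}

\begin{remark}
Theorem \ref{classes} uses only nefness, bigness and \eqref{MY}. Under these
assumptions its range is optimal when $n=a^2$ is a square, $a\geq 2$. Indeed, let $Q$ be the
universal quotient bundle on the Grassmannian of $a$-planes in $\C^{2a}$, and let
$F=Q\oplus\O^{\oplus(n-a)}$. The trace of $F$ is the character of the square
diagram, whose total content is zero. Hence $P_2=P_1/2$, so \eqref{MY} holds. But
$c_{a+1}(F)=0$, and $k=a+1$ is the first integer with $k(k-1)>n$.
\end{remark}

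\begin{remark}
The bundle of the previous remark is unstable, and semistability may well allow
a larger range in Theorem \ref{main}. It cannot give the top Chern class. On
$\PP^3$ the bundle $F=\Omega^1(2)$ is stable and globally generated, with
$$
c(F)=1+2h+2h^2,
$$
where $h$ is the hyperplane class. It has all the properties of $E$ which we have
used, including \eqref{MY}, and yet $c_3(F)=0$. A proof of the full conjecture of Li
and Zheng must therefore rely on some further property of cotangent bundles.
\end{remark}

\end{document}
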